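\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\tr}{{\rm tr}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Lyapunov exponents of typical cocycles]{H\"older continuity of the Lyapunov exponents for typical cocycles over arbitrary base dynamics}
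\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix any measurable, volume preserving transformation of a compact manifold and two numbers $0\le r<s$. We prove that for a prevalent $C^r$ linear cocycle $A$ of any dimension, all Lyapunov exponents are locally H\"older continuous on the whole affine space $A+C^s$. Nothing else is assumed about the base dynamics, and no gap in the Lyapunov spectrum is needed. The statement fails for $s=r$. It extends to invariant measures of positive dimension and, with a weaker modulus, to $C^\infty$ cocycles.

For quasiperiodic cocycles we obtain joint H\"older continuity in the cocycle and the frequency, at all frequencies, including the Liouville and the rational ones. The proofs rest on a large deviation theorem in the space of cocycles, with constants that depend neither on the dynamics nor on the number of iterates.
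\end{abstract}

\maketitle

\section{Introduction and main statements}

Let $T$ be a measure preserving transformation of a probability space $(X,\mu)$. A bounded measurable function $A\colon X\to\Mat_m=\Mat(m,\R)$ generates a \emph{linear cocycle} over the \emph{base dynamics} $T$, with iterates
$$A^{(n)}(x)=A(T^{n-1}x)\cdots A(Tx)\,A(x).$$
Its \emph{Lyapunov exponents} $L_1(A)\ge\dots\ge L_m(A)\ge-\infty$ are given by
\begin{equation}\label{defL}
L_1(A)+\dots+L_k(A)=\lim_{n\to\infty}\frac1n\int\log\norm{\wedge_kA^{(n)}(x)}\,d\mu(x).
\end{equation}
When $T$ is not ergodic, these are the integrated exponents. The limit is an infimum, so the sums \eqref{defL} are upper semicontinuous in $A$. We ask when they are continuous, and with what modulus.

Most positive answers concern one of two kinds of base dynamics. The first is random or hyperbolic. For independent matrices, \'E. Le Page \cite{LP} proved H\"older continuity under irreducibility and contraction hypotheses. Continuity without them is due to C. Bocker-Neto and M. Viana \cite{BV} in dimension two, and to A. Avila, A. Eskin and M. Viana \cite{AEV} in general. For fiber bunched cocycles over hyperbolic maps, see \cite{BBB,DKP}.

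The second kind is a torus translation, together with an analytic cocycle. M. Goldstein and W. Schlag \cite{GS} proved H\"older continuity in the energy for Schr\"odinger cocycles with positive exponent and one strongly Diophantine frequency. P. Duarte and S. Klein \cite{DK1}, whose paper is our starting point, treated $\GL(m,\R)$ cocycles. They obtained continuity of all exponents, and H\"older continuity of the blocks delimited by gaps in the spectrum. With several frequencies the modulus is weaker \cite{GS,DK1,DK3,Po2}. Joint continuity in the frequency, at ergodic translations, is studied in \cite{BJ,Bou,AJS,Po1}. Outside this setting there are results for special classes, such as skew-translations at large coupling \cite{BGS,WPP}, monotonic cocycles \cite{AK} and potentials of cosine type \cite{LWY}.

The final section of \cite{DK1} asks about less regular cocycles, about arbitrary frequencies and joint continuity, and about other base dynamics. The abstract theorem of \cite{DK2} reduces continuity in the cocycle to uniform large deviation estimates in the phase $x$, which must then be proved for each model separately. They cannot always hold. Discontinuities occur in the $C^0$ topology \cite{Bo}, in H\"older topologies over Bernoulli shifts \cite{BV}, and in the $C^\infty$ topology over rotations \cite{WY}. J. Xu and S. Zhang \cite{XZ} recently found them along the energy line of a Gevrey potential. Even for analytic cocycles, H\"older continuity can fail at Liouville frequencies \cite{ALSZ}.

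We show that \emph{typical} cocycles obey a H\"older continuity theorem that is the same for all base dynamics.

\smallskip

Typical is meant in the measure theoretic sense of \cite{HSY}. A subset of a Banach or Fr\'echet space is \emph{shy} if it lies in a Borel set all of whose translates are null for some fixed, compactly supported probability measure. Its complement is then called \emph{prevalent}. Prevalent sets are dense and stable under countable intersections. In finite dimension they are the sets of full Lebesgue measure.

Let $X$ be a compact smooth manifold without boundary, and write $\norm{\cdot}_t$ for the $C^t$ norm, $t\in[0,\infty)$. Let $\mu$ be a Borel probability measure such that, for some $0<\alpha\le\beta$ and all $x\in X$, $0<\delta\le1$,
\begin{equation}\label{dim}
\begin{gathered}
\mu(B(x,\delta))\le C\delta^{\alpha},\\
\supp\mu\ \text{ is covered by at most } C\delta^{-\beta}\text{ balls of radius }\delta.
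\end{gathered}
\end{equation}
The second condition always holds with $\beta=\dim X$. For a volume, $\alpha=\beta=\dim X$. Finally, let $T\colon X\to X$ be \emph{any} Borel map preserving $\mu$.

\begin{theorem}\label{main1}
Let $0\le r<s$ with $\alpha s>\beta r$, and let
$$0<\theta<\frac{\alpha s-\beta r}{s\,(\alpha+2r)}.$$
For a prevalent $A\in C^r(X,\Mat_m)$, all Lyapunov exponents are finite on $A+C^s(X,\Mat_m)$, and for every $R>0$ there is $K<\infty$ such that
$$\abs{L_i(A+B)-L_i(A+B')}\le K\,\norm{B-B'}_0^{\theta}\qquad(1\le i\le m)$$
whenever $\norm{B}_s,\norm{B'}_s\le R$.
\end{theorem}

If $\mu$ is a volume and $d=\dim X$, the theorem applies to every $s>r$ and every $\theta<\frac{d}{d+2r}\,(1-\frac rs)$. For $r=0$, any $\theta<1$ is allowed. The exponent depends neither on $T$ nor on $m$, and the matrices need not be invertible. Once $A$ is chosen there are no exceptional perturbations $B$: the estimate holds on a ball of any radius in an infinite dimensional space.

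\begin{theorem}\label{main2}
Let $\K\subset C^\infty(X,\Mat_m)$ be compact and let $0<\sigma<1$. For a prevalent $A\in C^\infty(X,\Mat_m)$, all Lyapunov exponents are finite on $A+\K$, and there are $K,c>0$ such that
$$\abs{L_i(A+B)-L_i(A+B')}\le K\exp\bigl(-c\,\bigl|\log\norm{B-B'}_0\bigr|^{\sigma}\bigr)$$
for all $B,B'\in\K$ and $1\le i\le m$.
\end{theorem}

On a torus, the Gevrey functions of all orders form a countable union of compact subsets of $C^\infty$. So the exponents of a prevalent smooth cocycle vary continuously under all Gevrey perturbations, and in particular under all analytic ones.

In these two theorems the prevalent set depends on $T$. For quasiperiodic cocycles, one set serves all frequencies, and the frequency itself may vary. Write $L_i(\omega,A)$ for the exponents over $x\mapsto x+\omega$ on $\T^d$ with the Haar measure.

\begin{theorem}\label{main3}
Let $0<r<s$. There is $\theta=\theta(d,m,r,s)>0$ such that the following holds for a prevalent $A\in C^r(\T^d,\Mat_m)$. For every $R>0$ there is $K<\infty$ such that
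$$\abs{L_i(\omega,A+B)-L_i(\omega',A+B')}\le K\bigl(\dist(\omega,\omega')+\norm{B-B'}_0\bigr)^{\theta}$$
for all $1\le i\le m$, all $\omega,\omega'\in\T^d$, and all $B,B'$ for which $\norm{B}_s$, $\norm{B'}_s$, $\norm{(A+B)^{-1}}_0$ and $\norm{(A+B')^{-1}}_0$ are less than $R$.
\end{theorem}

There is no arithmetic condition here, not even irrationality.

The perturbation in Theorem~\ref{main1} is required to be slightly smoother than the cocycle. This cannot be avoided, as we deduce from results of J. Bochi and B. Fayad \cite{BF} and of M. Herman \cite{He}.

\begin{proposition}\label{sharp}
There is an ergodic automorphism $T$ of $\T^d$ with the Haar measure such that, for every integer $r\ge0$, the set of continuity points of $L_1$ in $C^r(\T^d,\Mat_2)$ is not prevalent.
\end{proposition}

Here and below, an automorphism is an invertible, measurable, measure preserving map.

\smallskip

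The method exchanges large deviations in the phase for large deviations in the cocycle. Add $b\,\psi$ to $A$, where $b\in\R$ and $\psi$ is supported on a set of measure $w$. Then $A^{(n)}(x)$ is a polynomial in $b$, whose degree is at most the number of visits of the orbit to that set. On average this number is $nw$, whatever the dynamics. Hence one random coefficient $b$ moves the finite scale exponent by $O(w)$, uniformly in $n$. Many independent coefficients give concentration, which is strong enough to hold simultaneously on a net in a $C^s$ ball. The distance to the net is absorbed by shifting the coefficients of finer scales, one at a time.

Several ingredients have precedents. Random multiscale expansions of a potential were used to prove localization in \cite{Ch,DG}; see also \cite{CS}. That averaging over perturbations regularizes the exponent of an $\SL(2,\R)$ cocycle is a key idea of \cite{Av}, which concerns the average rather than individual realizations. The martingale method goes back to \cite{Az}, and the use of nets is classical chaining. The form of Theorem~\ref{main1} parallels regularization by noise for differential equations \cite{CG,GG}.

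Section~\ref{defs} fixes the notations. Section~\ref{chains} contains two lemmas on matrix products, which take the place of the Avalanche Principle and are needed only for Theorem~\ref{main3}. The large deviation theorem is proved in Section~\ref{ldt} and iterated over scales in Section~\ref{step}. The main statements are proved in Section~\ref{proofs}. Section~\ref{conseq} derives consequences for gap patterns, Oseledets decompositions and Schr\"odinger operators.

\section{Definitions and notations}\label{defs}

\subsection*{Extension of functions}
We embed $X$ smoothly in a cube $(0,1)^N$. Then \eqref{dim} holds for Euclidean balls. A tubular neighborhood and a cutoff provide a linear extension of functions on $X$ to functions supported in a fixed compact subset of the cube. This extension is bounded in every norm $\norm{\cdot}_t$, and we identify functions with their extensions.

\subsection*{Finite scale exponents}
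Fix a polynomial map $\Phi\colon\R^\nu\to\Mat_{m'}$ of degree at most $\kappa$. The main example is $\R^\nu=\Mat_m$ and $\Phi=\wedge_k$. Let $\B$ be the space of bounded Borel functions $v\colon X\to\R^\nu$, with the norm $\norm{\cdot}_0$. Put
$$\Lambda^{(n)}(v)=\frac1n\int\log\norm{(\Phi\circ v)^{(n)}(x)}\,d\mu(x),\qquad\Lambda(v)=\lim_{n\to\infty}\Lambda^{(n)}(v).$$
We mostly use a variant, defined with the Hilbert--Schmidt norm:
\begin{equation}\label{un}
u_n(v)=\frac1{2n}\int\log\bigl(\norm{(\Phi\circ v)^{(n)}(x)}_{\rm HS}^2+e^{-n^2}\bigr)\,d\mu(x).
\end{equation}
Each $u_n$ is finite and uniformly continuous on bounded subsets of $\B$. Moreover,
\begin{equation}\label{conv}
u_n(v)\to\Lambda(v)\in[-\infty,\infty)\qquad\text{for every }v\in\B.
\end{equation}
Indeed, $u_n\ge\Lambda^{(n)}\ge\Lambda$. The integrands in \eqref{un}, divided by $2n$, are uniformly bounded above. By Kingman's theorem they converge almost everywhere to a function with integral $\Lambda(v)$, so Fatou's lemma gives $\limsup u_n\le\Lambda$.

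\subsection*{Multiscale perturbations}
A \emph{standard variable} is a real random variable with density $\varrho(b)=\max\{1-\abs b,0\}$. A \emph{multiscale perturbation} is a random series
$$\xi=\sum_{j\ge1}\ \sum_{a\in I_j}b_a\,\psi_a,\qquad\text{with}\quad\sum_{j\ge1}\Bigl\|\sum_{a\in I_j}\abs{\psi_a}\Bigr\|_0<\infty.$$
Here the \emph{levels} $I_j$ are disjoint finite sets, $\psi_a\in\B$, and the $b_a$ are independent standard variables. We write $\E_j$ and $\Prob_j$ for expectation and probability with respect to the variables of levels $\ge j$, the others being frozen.

The \emph{weights} of $\xi$ are
$$w_a=\mu\{\psi_a\ne0\},\qquad W_j=\max\Bigl\{\max_{a\in I_j}w_a,\ \sum_{a\in I_j}w_a^2\Bigr\}.$$
The \emph{cost} of $f\in\B$ from level $j$ on is
$$[f]_j=\inf\Bigl\{\sum_{l\ge j}\sum_{a\in I_l}w_a\abs{t_a}\ \colon\ f=\sum_{l\ge j}\sum_{a\in I_l}t_a\psi_a\Bigr\}\in[0,\infty],$$
where the series in $l$ representing $f$ must converge uniformly on $X$. Note that $[f]_j\le[f]_{j+1}$.

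\section{Tight chains of matrices}\label{chains}

Given $g_0,\dots,g_{n-1}\in\Mat_{m'}$, write $g_{[i,i')}=g_{i'-1}\cdots g_i$, an empty product being the identity. We call the chain \emph{$D$-tight} if
\begin{equation}\label{tight}
\norm{g_{[t+1,i')}}\,\norm{g_{[i,t)}}\le D\,\norm{g_{[i,i')}}\qquad\text{for all }0\le i\le t<i'\le n.
\end{equation}
This limits the cancellation in the product, but requires no gap between singular values. Taking $i'=t+1$ shows inductively that no block of a tight chain is zero. We denote the spectral radius by $\rho(\cdot)$.

\begin{lemma}\label{stable}
Let $g_0,\dots,g_{n-1}$ be $D$-tight, and let $\norm{g_t'-g_t}\le1/(4nD)$ for all $t$. Then $\norm{g'_{[i,i')}-g_{[i,i')}}\le\frac12\norm{g_{[i,i')}}$ for every block, and the chain $(g'_t)$ is $5D$-tight.
\end{lemma}

\begin{proof}
Expand $g'_{[i,i')}$ in the differences $g'_t-g_t$. A term with $p$ differences contains $p+1$ blocks of the original chain. By \eqref{tight} applied $p$ times, the product of their norms is at most $D^p\norm{g_{[i,i')}}$. So the relative error is at most $(1+\frac1{4n})^n-1<\frac12$. The last claim follows since $2\cdot(3/2)^2<5$.
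\end{proof}

\begin{lemma}\label{periodic}
Let $D\ge2$ and let $g_0,\dots,g_{q-1}$ be $D$-tight, with $\norm{g_t}\le D$ for all $t$. Assume that $M=g_{[0,q)}$ satisfies $\norm M\le D\rho(M)$. Then the chain obtained by repeating this one $J$ times is $(JD)^{C}$-tight, where $C=C(m')$.
\end{lemma}

\begin{proof}
Put $\rho=\rho(M)>0$. In a suitable unitary basis, $M$ is the sum of a diagonal matrix of norm $\rho$ and a strictly upper triangular matrix of norm at most $2D\rho$. Any product containing $m'$ copies of the latter vanishes. Hence
\begin{equation}\label{powers}
\norm{M^p}\le m'\,(2JD)^{m'}\rho^p\qquad(0\le p\le J).
\end{equation}
Given $i\le t<i'$, write
$$M^J=g_{[i',Jq)}\;g_{[t+1,i')}\;g_t\;g_{[i,t)}\;g_{[0,i)},$$
and let $\Pi$ be the product of the norms of the four blocks other than $g_t$.

The three cuts break at most three periods. Inside one period, by \eqref{tight} and the bound on the individual matrices, a cut increases the product of norms by a factor of at most $D^2$, whether or not a matrix is deleted. So the norms of the pieces of a broken period have product at most $D^6\norm M\le D^7\rho$. The unbroken periods form at most four runs, to which \eqref{powers} applies. Therefore
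$$(JD)^{-C}\,\Pi\le\rho^J\le\norm{M^J}\le\norm{g_{[i',Jq)}}\,\norm{g_{[i,i')}}\,\norm{g_{[0,i)}}.$$
Cancelling the two outer factors gives \eqref{tight}.
\end{proof}

\section{A large deviation theorem in the space of cocycles}\label{ldt}

In this section the constants $C,c>0$ depend only on the degree $\kappa$. In particular they are independent of $n$ and of $T$.

\begin{lemma}\label{poly}
Let $b,b'$ be independent standard variables, and let $P\ne0$ be a polynomial in one variable. For all $t\in\R$ and $p\ge1$,
\begin{align*}
\bigl|\E\log\abs{P(b+t)}-\E\log\abs{P(b)}\bigr|&\le C\,\abs t\,\deg P,\\
\bigl\|\log\abs{P(b)}-\log\abs{P(b')}\bigr\|_{L^p}&\le C\,p\,\deg P.
\end{align*}
\end{lemma}

\begin{proof}
After factoring $P$, we may assume that $P(y)=y-\zeta$ with $\zeta\in\C$. For real $y,y'$ with $\abs{y-y'}\le2$,
\begin{equation}\label{logs}
\Bigl|\log\frac{\abs{y-\zeta}}{\abs{y'-\zeta}}\Bigr|\le\log\Bigl(1+\frac2{\abs{y-\zeta}}\Bigr)+\log\Bigl(1+\frac2{\abs{y'-\zeta}}\Bigr).
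\end{equation}
Take $y=b$ and $y'=b'$. Since $\Prob(\abs{b-\zeta}<\eta)\le2\eta$, the right side has exponential tails, uniformly in $\zeta$. This gives the second estimate.

The function $t\mapsto\int\log\abs{y-\zeta}\,\varrho(y-t)\,dy$ is locally Lipschitz, with derivative
$$\int_0^1\log\frac{\abs{t+y-\zeta}}{\abs{t-y-\zeta}}\,dy.$$
By \eqref{logs}, this is at most $\int_{-1}^1\log(1+2/\abs y)\,dy$ in absolute value, which gives the first estimate.
\end{proof}

The next lemma is the only place in this section and the next where the base dynamics appears.

\begin{lemma}\label{onevar}
Let $v,\psi\in\B$ and $w=\mu\{\psi\ne0\}$. For all $n\ge1$, $t\in\R$ and $p\ge1$,
\begin{align}
\bigl|\E\,u_n(v+(b+t)\psi)-\E\,u_n(v+b\psi)\bigr|&\le C\,w\,\abs t,\label{shift}\\
\norm{u_n(v+b\psi)-u_n(v+b'\psi)}_{L^p}&\le C\,w\,p.\label{moments}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{un}, $u_n(v+b\psi)=\frac1{2n}\int\log P_x(b)\,d\mu(x)$, where $P_x$ is a polynomial that is positive on $\R$ and
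$$\deg P_x\le2\kappa\,\#\{0\le i<n\colon\psi(T^ix)\ne0\}.$$
Since $\mu$ is invariant, $\frac1{2n}\int\deg P_x\,d\mu(x)\le\kappa w$. Apply Lemma~\ref{poly} to each $P_x$ and integrate in $x$, using Minkowski's inequality for \eqref{moments}.
\end{proof}

\begin{proposition}\label{transport}
For every multiscale perturbation $\xi$, all $v,f\in\B$ and all $n,j\ge1$,
$$\abs{\E_j\,u_n(v+f+\xi)-\E_j\,u_n(v+\xi)}\le C\,[f]_j.$$
\end{proposition}

\begin{proof}
Let $a$ belong to a level $l\ge j$. Adding $t\psi_a$ to $v$ amounts to replacing $b_a$ by $b_a+t$. Integrating first in $b_a$ and using \eqref{shift}, we see that this changes $\E_j\,u_n(v+\xi)$ by at most $Cw_a\abs t$, for every $v$. Now add the terms of a representation $f=\sum t_a\psi_a$ one after another. The uniform continuity of $u_n$ allows us to pass from the partial sums to $f$.
\end{proof}

The fluctuation produced by level $j$ is
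$$\Delta_j(v)=\E_{j+1}\,u_n(v+\xi)-\E_j\,u_n(v+\xi).$$

\begin{theorem}\label{LDT}
For all $v\in\B$ and $n,j\ge1$,
\begin{equation}\label{mgf}
\E\,e^{\lambda\Delta_j(v)}\le e^{C\lambda^2W_j}\qquad\text{whenever }\abs\lambda\,W_j\le c.
\end{equation}
In particular, $\Prob(\abs{\Delta_j(v)}>\delta)\le2e^{-c\delta^2/W_j}$ for $0<\delta\le1$.
\end{theorem}

\begin{proof}
Freeze the levels below $j$ and reveal the variables $b_a$, $a\in I_j$, one by one. Then $\Delta_j(v)$ is a sum of martingale differences $d_a$. Given the earlier variables, $d_a$ is an average of expressions $u_n(v'+b_a\psi_a)-u_n(v'+b'\psi_a)$. The average is over an independent copy $b'$ of $b_a$ and over the later variables, which are contained in $v'$. By \eqref{moments}, the conditional $L^p$ norm of $d_a$ is at most $Cw_ap$.

The conditional mean of $d_a$ is zero, and $p^p\le e^pp!$. So the conditional expectation of $e^{\lambda d_a}$ is at most
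$$1+\sum_{p\ge2}(eCw_a\abs\lambda)^p\le\exp\bigl(2e^2C^2w_a^2\lambda^2\bigr),$$
provided $eCw_a\abs\lambda\le\frac12$. Multiplying over $a\in I_j$ gives \eqref{mgf}. The last claim follows from Markov's inequality, with $\lambda$ a small multiple of $\pm\delta/W_j$.
\end{proof}

\section{The inductive step and the choice of the perturbation}\label{step}

Let $\K\subset\B$ be a bounded set of continuous functions and let $\gamma>0$. We say that $\xi$ is \emph{$\gamma$-adapted} to $\K$ if there is a constant $C_*$ with the following property. For each $j\ge1$, the set $\K$ splits into at most $e^{H_j}$ classes, where $H_j\ge1$, and
\begin{equation}\label{adapted}
W_jH_j\le C_*4^{-\gamma j},\qquad[f-f']_{j+1}\le C_*2^{-\gamma j}
\end{equation}
for all $f,f'$ in the same class. This property passes to subsets of $\K$. Since $\K$ is separable, the suprema below are measurable.

\begin{theorem}\label{indstep}
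Let $\xi$ be $\gamma$-adapted to $\K$, and let $\mathcal T$ be a finite set of $\mu$-preserving maps. For all $v\in\B$ and $n,j\ge1$,
$$\E\sup_{T\in\mathcal T,\,f\in\K}\bigl|u_n(v+f+\xi)-\E_j\,u_n(v+f+\xi)\bigr|\le C\,(1+\log\#\mathcal T)\,2^{-\gamma j},$$
where $C$ depends only on $\kappa$, $\gamma$ and $C_*$.
\end{theorem}

\begin{proof}
By uniform continuity, $\E_l\,u_n(v+f+\xi)\to u_n(v+f+\xi)$ as $l\to\infty$. So the difference to be estimated equals $\sum_{l\ge j}\Delta_l(v+f)$, and it suffices to prove the stated bound for $\E\sup\abs{\Delta_j(v+f)}$.

By Proposition~\ref{transport} and \eqref{adapted}, $\Delta_j(v+f)$ varies by at most $C2^{-\gamma j}$ as $f$ ranges over one class. Choose a representative in each class. Let $Z$ be the maximum of $\abs{\Delta_j(v+f)}$ over these representatives and over $T\in\mathcal T$, and put $H=\log(2e^{H_j}\#\mathcal T)$. For $0<\lambda\le c/W_j$, Jensen's inequality and \eqref{mgf} give
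$$e^{\lambda\E Z}\le\E\,e^{\lambda Z}\le e^{H+C\lambda^2W_j}.$$
The choice $\lambda=\min\{\sqrt{H/W_j},\,c/W_j\}$ yields $\E Z\le C(\sqrt{W_jH}+W_jH)$. (If $W_j=0$, then $Z=0$.) Since $H\le2H_j(1+\log\#\mathcal T)$, the claim follows from \eqref{adapted}.
\end{proof}

Because this estimate is uniform in $n$, we can reach the infinite scale without any rate of convergence in \eqref{conv}.

\begin{corollary}\label{equi}
Let $\xi$ be $\gamma$-adapted to $\K$, let $0<\gamma'<\gamma$, and fix $T$ and $v\in\B$. Almost surely there is $K<\infty$ such that, for infinitely many $n$,
$$\abs{u_n(v+\xi+f)-u_n(v+\xi+f')}\le C\,[f-f']_j+K\,2^{-\gamma'j}$$
holds simultaneously for all $f,f'\in\K$ and all $j\ge1$.
\end{corollary}

\begin{proof}
Let
$$Y_n=\sum_{j\ge1}2^{\gamma'j}\sup_{f\in\K}\bigl|u_n(v+f+\xi)-\E_j\,u_n(v+f+\xi)\bigr|.$$
By Theorem~\ref{indstep}, $\sup_n\E Y_n<\infty$. By Fatou's lemma, $Y=\liminf Y_n$ is almost surely finite. For every $n$ with $Y_n\le Y+1$, Proposition~\ref{transport} gives the claim with $K=2(Y+1)$.
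\end{proof}

It remains to construct adapted perturbations. We start with finite smoothness.

Fix an integer $Q\ge s+3$. Let $\varphi$ be the tensor product cardinal B-spline of order $Q$ on $\R^N$. It is nonnegative, of class $C^{Q-2}$ and supported in $[0,Q]^N$, and its integer translates sum to one. Put $\varphi_{j,z}(x)=\varphi(2^jx-z)$ for $z\in\Z^N$. Let $V_j$ be the space of sums $\sum_zc_z\varphi_{j,z}$ with bounded coefficients $c_z\in\R^\nu$. We use three classical facts (see \cite[\S4]{DP}).
\begin{enumerate}
\item[(S1)] $V_j\subset V_{j+1}$.
\item[(S2)] If $g=\sum c_z\varphi_{j,z}$, then $\abs{c_z}\le C\sup\{\abs{g(x)}\colon x\in\supp\varphi_{j,z}\}$.
\item[(S3)] For $f\in C^s$ there is $f_j\in V_j$ with $\sup_{\R^N}\abs{f-f_j}\le C2^{-js}\norm f_s$.
\end{enumerate}
Given $\epsilon>0$ and $r_1>r$ with $\alpha s>\beta r_1$, the \emph{spline perturbation} has as its level $j$ the functions
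$$\epsilon\,2^{-jr_1}\,\varphi_{j,z}\,e_p,$$
where $\supp\varphi_{j,z}$ meets $X$ and $e_1,\dots,e_\nu$ is the standard basis of $\R^\nu$. The contribution of level $j$ has $C^r$ norm at most $C\epsilon2^{-j(r_1-r)}$. Hence $\xi\in C^r$ depends continuously on the point $(b_a)$ of a compact cube, and its law has compact support in $C^r$.

\begin{lemma}\label{spline}
The spline perturbation satisfies
\begin{equation}\label{cost}
[f]_j\le C\bigl(2^{jr_1}\norm f_0+2^{-j(s-r_1)}\norm f_s\bigr).
\end{equation}
It is $\gamma$-adapted to every ball $\K=\{\norm f_s\le R\}$, for every
$$0<\gamma<\gamma_*:=\frac{\alpha s-\beta r_1}{\beta+2s}.$$
\end{lemma}

\begin{proof}
The supports at one level have bounded overlap, so $\sum_{a\in I_j}w_a\le C$. By \eqref{dim}, $w_a\le C2^{-j\alpha}$ for $a\in I_j$, and hence $W_j\le C2^{-j\alpha}$.

Let $U_j$ be the closed $Q2^{-j}$-neighborhood of $\supp\mu$ in the maximum norm of $\R^N$. It contains the support of every spline of level $j$ with nonzero weight. By (S2), expanding $g\in V_l$ at level $l$ costs at most $C2^{lr_1}\sup_{U_l}\abs g$. Write $f=f_j+\sum_{l>j}(f_l-f_{l-1})$. Since $r_1<s$, (S1) and (S3) give
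\begin{equation}\label{costloc}
[f]_j\le C\Bigl(2^{jr_1}\sup_{U_j}\abs f+2^{-j(s-r_1)}\norm f_s\Bigr),
\end{equation}
which implies \eqref{cost}.

To form the classes for level $j$, we use the coarser level
$$l=\Bigl\lceil j\,\frac{\alpha+2r_1}{\beta+2s}\Bigr\rceil\le j.$$
By \eqref{dim}, at most $C2^{l\beta}$ splines of level $l$ have support meeting $U_l$. For $f\in\K$, the corresponding coefficients of $f_l$ are bounded by (S2). Round their coordinates to multiples of $2^{-ls}$, and put two functions in the same class if the results agree. Then we may take $H_j=Cl\,2^{l\beta}$, and $\sup_{U_l}\abs{f-f'}\le C2^{-ls}$ within a class. As $U_{j+1}\subset U_l$, estimate \eqref{costloc} and the choice of $l$ give
\begin{align*}
[f-f']_{j+1}&\le C\,2^{jr_1-ls}\le C\,2^{-\gamma_*j},\\
W_jH_j&\le C\,l\,2^{l\beta-j\alpha}\le C\,j\,4^{-\gamma_*j}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{smooth}
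Let $\K\subset C^\infty(X,\R^\nu)$ be compact and let $0<\sigma<1$. There is a multiscale perturbation whose law has compact support in $C^\infty$, which is $\min\{1,\alpha/5\}$-adapted to $\K$, and which satisfies
\begin{equation}\label{costsmooth}
[f-f']_j\le C\,2^{j^{1/\sigma}+j\alpha/4}\,\norm{f-f'}_0+C\,2^{-j}\qquad(f,f'\in\K).
\end{equation}
\end{lemma}

\begin{proof}
Regard the extended functions as functions on $\T^N$, with Fourier coefficients $\hat f(\vec k)$. Put $n_j=2^{j\alpha/(4N)}$ and
$$\tau_j=\sup_{f\in\K}\sum_{\abs{\vec k}>n_{j-1}}\abs{\hat f(\vec k)},\qquad\epsilon_j=2^j\tau_j+2^{-j^{1/\sigma}}.$$
Since $\K$ is bounded in every $C^t$, we have $\epsilon_j2^{jt}\to0$ for every $t$. Let $\phi\in C_c^\infty(\R^N)$ have integer translates summing to one. Level $j$ consists of the functions
$$\epsilon_j\,\phi(2^jx-z)\cos(2\pi\vec k\cdot x)\,e_p,\qquad\epsilon_j\,\phi(2^jx-z)\sin(2\pi\vec k\cdot x)\,e_p,$$
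with $\abs{\vec k}\le n_j$ and support meeting $X$. The series $\xi$ converges in every $C^t$, uniformly in the variables $b_a$, so its law has compact support. Also $W_j\le Cn_j^N2^{-j\alpha}=C2^{-3j\alpha/4}$.

Let $g=f-f'$. Using the partition of unity, expand its modes with $\abs{\vec k}\le n_j$ at level $j$, and those with $n_{l-1}<\abs{\vec k}\le n_l$ at level $l>j$. This gives
$$[g]_j\le\frac C{\epsilon_j}\sum_{\abs{\vec k}\le n_j}\abs{\hat g(\vec k)}+C\sum_{l>j}\frac{\tau_l}{\epsilon_l}\le C\,2^{j^{1/\sigma}}\sum_{\abs{\vec k}\le n_j}\abs{\hat g(\vec k)}+C\,2^{-j},$$
and \eqref{costsmooth} follows.

Form classes by rounding the coefficients with $\abs{\vec k}\le n_{j+1}$ to precision $2^{-(j+1)^{1/\sigma}-j}\,n_{j+1}^{-N}$. Then $[f-f']_{j+1}\le C2^{-j}$ within a class, and we may take $H_j=Cj^{1/\sigma}2^{j\alpha/4}$. Thus $W_jH_j\le Cj^{1/\sigma}2^{-j\alpha/2}$, which proves \eqref{adapted}.
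\end{proof}

\section{Proofs of the main statements}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main1}]
Fix $\Phi$ and $\K=\{\norm f_s\le R\}$. Let $\mathcal G$ be the set of $v\in C^r$ such that
$$\liminf_{n\to\infty}\ \sup_{f\ne f'\in\K}\frac{\abs{u_n(v+f)-u_n(v+f')}}{\norm{f-f'}_0^\theta}<\infty.$$
Each supremum is lower semicontinuous in $v$, so $\mathcal G$ is a Borel set. We claim that it is prevalent. Since
$$\frac{\gamma_*}{r_1+\gamma_*}=\frac{\alpha s-\beta r_1}{s\,(\alpha+2r_1)},$$
we can choose $r_1>r$ and $0<\gamma'<\gamma_*$ with $\gamma'/(r_1+\gamma')\ge\theta$. Note that $\gamma_*<s-r_1$.

Let $\xi$ be the spline perturbation, and let $v\in C^r$ be arbitrary. By Corollary~\ref{equi} and Lemma~\ref{spline}, almost surely there is $K$ such that, for infinitely many $n$,
$$\abs{u_n(v+\xi+f)-u_n(v+\xi+f')}\le K\,\inf_{j\ge1}\bigl(2^{jr_1}h+2^{-\gamma'j}\bigr)$$
for all $f,f'\in\K$, where $h=\norm{f-f'}_0\le2R$. Take the least $j\ge1$ with $2^{-j(r_1+\gamma')}\le h$. This bounds the right side by $K'h^\theta$. So $v+\xi\in\mathcal G$ almost surely, and the claim follows.

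Let $v\in\mathcal G$, and let $n\to\infty$ along a subsequence on which the supremum is bounded. By \eqref{conv}, either $\Lambda\equiv-\infty$ on $v+\K$, or $\Lambda$ is finite and $\theta$-H\"older there. We apply this to $\Phi=\wedge_k$, for all $1\le k\le m$ and $R\in\N$.

It remains to exclude the value $-\infty$. The polynomial $t\mapsto\det(A(x)+tI)$ is monic, so $\int_0^1\log\abs{\det(A(x)+tI)}\,dt\ge-Cm$ for every $A$ and $x$. Hence
$$L_1(A+tI)+\dots+L_m(A+tI)=\int\log\abs{\det(A+tI)}\,d\mu>-\infty$$
for almost every $t\in[0,1]$. Thus all exponents of a prevalent $A$ are finite. The individual exponents are differences of the sums \eqref{defL}, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We may assume that $0\in\K$. Repeat the previous proof with Lemma~\ref{smooth} in place of Lemma~\ref{spline}. The bound becomes
$$K\,\inf_{j\ge1}\bigl(2^{j^{1/\sigma}+j\alpha/4}\,h+2^{-\gamma'j}\bigr).$$
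For small $h$, the choice $j=\lfloor(\frac12\log_2\frac1h)^\sigma\rfloor$ gives $K'\exp(-c\abs{\log h}^\sigma)$. For the other values of $h$, take $j=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Fix $R\in\N$, $\Phi=\wedge_k$ and $A_0\in C^r$. Let $\xi$ be the spline perturbation with $r_1=(r+s)/2$, and with $\epsilon$ so small that $\norm\xi_0\le1/(4R)$ for every realization. Put $\gamma=\gamma_*/2$, where now $\alpha=\beta=d$.

Let $\K$ be the set of $B$ with $\norm B_s\le R$ such that $\norm{(A_0+B+\xi)^{-1}}_0\le2R$ for \emph{every} realization of $\xi$. If $\norm B_s\le R$ and this inverse has norm less than $R$ for \emph{one} realization, then $B\in\K$, by a Neumann series.

Write $\Lambda^{(n)}(\omega,B)$ for the finite scale exponent of $\wedge_k(A_0+B+\xi)$ over the translation by $\omega$. For $B\in\K$, these cocycles are uniformly H\"older in $x$, with exponent $r'=\min\{r,1\}$, and the logarithms of the norms of their $n$-th iterates are $O(n)$.

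Below, the exponents $a_i$ depend only on $d,m,r,s$. The constants $C,c$ and the meaning of ``$n$ large'' may also depend on $R$ and $A_0$. Given a large $n$, put
$$j=\lceil2\gamma^{-1}\log_2n\rceil.$$
Steps 1--3 hold for all $B\in\K$ and all values of the variables of levels below $j$.

\smallskip
\noindent\emph{Step 1: separated points. For every $a\ge1$ there is $a'=a'(a,d,m,r,s)$ with the following property. If $y_0,\dots,y_{p-1}$, with $p\le2n$, are at mutual distances at least $n^{-a}$, then with $\Prob_j$-probability at least $1-1/n$ the chain $g_t=\wedge_k(A_0+B+\xi)(y_t)$ is $n^{a'}$-tight and satisfies $\norm{g_{[0,p)}}\le n^{a'}\rho(g_{[0,p)})$.}

Let $l=\max\{j,\lceil(a+1)\log_2n\rceil\}$. The support of a spline of level $l$ contains at most one of the points. Given $t$, choose such a spline whose value at $y_t$ is at least $Q^{-N}$. Freeze all variables except its $m^2$ coefficients, which form a matrix $b$. Then only $g_t$ varies, and $g_t=\wedge_k(g+\tau b)$ with $g$ fixed and $\tau\ge c2^{-lr_1}$.

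Let $\Theta$ be a linear functional that depends only on the frozen variables. The polynomial $P(b)=\Theta(g_t)$ has degree at most $k$ and is affine in each entry of $b$. Its part of degree $k$ is $\tau^k\Theta(\wedge_kb)$. Distinct minors have no monomial in common, so there are $k$ entries of $b$ for which the constant $\partial_1\cdots\partial_kP$ has modulus at least $c\tau^k\norm\Theta$. If $P'$ is affine in a standard variable, then $\abs{P'}<\eta\abs{\partial P'}$ has probability at most $2\eta$. Using this $k$ times with $\eta=n^{-5}$, we get
\begin{equation}\label{anti}
\Prob_j\bigl(\abs{\Theta(g_t)}<c\,(\tau n^{-5})^k\,\norm\Theta\bigr)\le2k\,n^{-5}.
\end{equation}

For $i\le t<i'$, take $\Theta(G)=\langle e',Ge\rangle$. Here $e'$ is a unit vector most expanded by $g_{[t+1,i')}$, and $e$ is the normalized image of a vector most expanded by $g_{[i,t)}$. Then
$$\norm{g_{[i,i')}}\ge\norm{g_{[t+1,i')}}\,\norm{g_{[i,t)}}\,\abs{\Theta(g_t)}.$$
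For $t=0$, take also $\Theta(G)=\tr(g_{[1,p)}G)$. It satisfies $\norm\Theta\ge c\norm{g_{[0,p)}}$ and $\abs{\Theta(g_0)}\le m'\rho(g_{[0,p)})$. We have used \eqref{anti} at most $8n^3+1$ times, so Step 1 follows.

\smallskip
\noindent\emph{Step 2: all orbits. There is $a_3$ such that, for all $\omega$ and $x$, the chain $g_t(\omega)=\wedge_k(A_0+B+\xi)(x+t\omega)$, $0\le t<2n$, is $n^{a_3}$-tight with $\Prob_j$-probability at least $1-1/n$.}

First let $\omega_0\in\T^d$ have finite order $q\le2n$. The $q$ points of an orbit are at mutual distances at least $1/q\ge n^{-2}$. By Step 1 and Lemma~\ref{periodic}, the chain $(g_t(\omega_0))$ is $n^{a_1}$-tight with the stated probability.

Next, choose $a_2\ge1$ with $r'(a_2-1)\ge a_1+2$, and suppose that $\dist(\omega,\omega_0)\le n^{-a_2}$ for some $\omega_0$ as above. Then $\norm{g_t(\omega)-g_t(\omega_0)}\le Cn^{-a_1-2}$. By Lemma~\ref{stable}, the chain $(g_t(\omega))$ is $5n^{a_1}$-tight on the same event.

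For every other $\omega$ and all $1\le q\le2n$, we have
$$\dist(q\omega,\Z^d)=q\,\dist(\omega,q^{-1}\Z^d)\ge n^{-a_2},$$
so Step 1 applies directly.

\smallskip
\noindent\emph{Step 3: the conditional means. There is $a_4$ such that, for all $\omega$,}
\begin{equation}\label{mean1}
0\le\E_j\bigl(\Lambda^{(n)}-\Lambda^{(2n)}\bigr)(\omega,B)\le C\,\frac{\log n}n,
\end{equation}
\emph{and, whenever $B'\in\K$ and $\dist(\omega,\omega')+\norm{B-B'}_0\le n^{-a_4}$,}
\begin{equation}\label{mean2}
\bigl|\E_j\Lambda^{(n)}(\omega,B)-\E_j\Lambda^{(n)}(\omega',B')\bigr|\le\frac Cn.
\end{equation}

In the notation of Step 2,
$$\Lambda^{(n)}-\Lambda^{(2n)}=\frac1{2n}\int\log\frac{\norm{g_{[n,2n)}}\,\norm{g_{[0,n)}}}{\norm{g_{[0,2n)}}}\,dx.$$
The logarithm is at most $C\log n$ when the chain is $n^{a_3}$-tight, and it is always at most $Cn$. Fubini's theorem and Step 2 give \eqref{mean1}.

Choose $a_4$ with $r'(a_4-1)\ge a_3+2$. Passing to $(\omega',B')$ then changes each $g_t$ by at most $Cn^{-a_3-2}$. By Lemma~\ref{stable}, this changes $\log\norm{g_{[0,n)}}$ by at most $\log2$ when the chain is tight. The change is always at most $Cn$, and \eqref{mean2} follows.

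\smallskip
\noindent\emph{Step 4: concentration.} Let
$$Z_n=\max_{p\in\{n,2n\}}\ \sup_{\omega\in\T^d,\,B\in\K}\bigl|\Lambda^{(p)}(\omega,B)-\E_j\Lambda^{(p)}(\omega,B)\bigr|.$$
The lower bound on the norms of the iterates gives $\abs{u_p-\Lambda^{(p)}}\le C/n$. Together with a telescoping sum, it also shows that $\Lambda^{(p)}$ changes by at most $1/n$ when $\omega$ moves by $e^{-Cn}$. Apply Theorem~\ref{indstep} to the translations by the points of an $e^{-Cn}$-net of $\T^d$. Since $\log\#\mathcal T\le Cn$ and $2^{-\gamma j}\le n^{-2}$, we obtain $\E Z_n\le C/n$. Therefore the sum of $\sqrt n\,Z_n$ over the large powers of $2$ is almost surely finite.

Combine this with Step 3. Almost surely, the cocycle $A=A_0+\xi$ has the following property: there is $K$ such that, for all $n=2,4,8,\dots$ and all $\omega,\omega',B,B'$ as in the statement of the theorem,
\begin{equation}\label{final}
\begin{aligned}
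\bigl(\Lambda^{(n)}-\Lambda^{(2n)}\bigr)(\omega,B)&\le Kn^{-1/2},\\
\abs{\Lambda^{(n)}(\omega,B)-\Lambda^{(n)}(\omega',B')}&\le Kn^{-1/2}\quad\text{if }h\le n^{-a_4},
\end{aligned}
\end{equation}
where $h=\dist(\omega,\omega')+\norm{B-B'}_0$. The finitely many small values of $n$ are absorbed in $K$. For fixed $K$ this is a closed condition on $A$. Since $A_0$ was arbitrary, the property defines a prevalent Borel set.

Summing the first line of \eqref{final} over dyadic scales gives $0\le\Lambda^{(n)}-\Lambda\le4Kn^{-1/2}$. For small $h>0$, use the second line with the largest admissible $n$. This shows that $\Lambda$ is H\"older with exponent $\theta=1/(2a_4)$. Finally, intersect over $k$ and $R$.
\end{proof}

\begin{remark}
Theorem~\ref{main3} also holds for the skew-translations $T_\omega(x_1,x_2)=(x_1+\omega,x_2+x_1)$ of $\T^2$, with $\omega\in\T$. Indeed, for $t\ne t'$ the second coordinate of $T_\omega^tx-T_\omega^{t'}x$ is uniformly distributed. So, outside a set of phases of measure $O(1/n)$, orbit segments of length $2n$ are $n^{-3}$-separated, and Step 1 replaces Step 2. Orbits diverge at most quadratically when $\omega$ varies, so Steps 3 and 4 hold with a larger $a_4$.
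\end{remark}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $R_\phi$ be the rotation by the angle $\phi$. Let $\mathcal U\subset C^r(\T^d,\Mat_2)$ be the open set of cocycles with positive determinant that are homotopic to $x\mapsto R_{2\pi x_1}$ among such cocycles. By polar decomposition, the trace of every $A\in\mathcal U$ vanishes somewhere. Hence $A/\sqrt{\det A}$ is elliptic on an open set, and is not uniformly hyperbolic over the identity map.

We use the following theorem from \cite{BF}. For $r\ge1$ there is an open and dense set of $A\in C^r(\T^d,\SL(2,\R))$ such that either $A$ is uniformly hyperbolic over every automorphism $T$, or its exponents vanish for a residual set of $T$ in the weak topology. The spaces $C^r$, with $r$ an integer, are separable, $C^1$ is dense in $C^0$, and ergodicity is a residual property. So there is one ergodic $T$ such that, for every integer $r\ge0$, we have $L_1=L_2$ on a dense subset of $\mathcal U$. Then $L_1$ is discontinuous at every point of the Borel set
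$$\mathcal D=\Bigl\{A\in\mathcal U\colon L_1(A)>\frac12\int\log\det A\,dx\Bigr\}.$$

Suppose that all translates of $\mathcal D$ are null for a compactly supported probability measure. After restricting and translating the measure, we may assume that it is carried by $\{\norm\eta_0<1/8\}$. Let $A_\phi(x)=R_{\phi+2\pi x_1}\,{\rm diag}(4,1/4)$. For $\norm\eta_0<1/8$ we have $A_\phi+\eta\in\mathcal U$ and $\det(A_\phi+\eta)\le9/4$.

We now follow Herman's subharmonicity argument \cite{He}. The matrix $e^{i\phi}(A_\phi+\eta)$ is a polynomial in $z=e^{i\phi}$. Its value at $z=0$ is $ww^*A_0$, where $w=(1,i)/\sqrt2$, and $\abs{w^*A_0(x)w}=17/8$ for all $x$. Hence
$$\frac1{2\pi}\int_0^{2\pi}L_1(A_\phi+\eta)\,d\phi\ge\log\frac{17}8>\log\frac32.$$
So for every such $\eta$, we have $A_\phi+\eta\in\mathcal D$ for a set of $\phi$ of positive measure. By Fubini's theorem some translate $\mathcal D-A_\phi$ is not null, a contradiction.
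\end{proof}

\section{Some consequences}\label{conseq}

Fix $r,s,\theta$ as in Theorem~\ref{main1}, and call $A\in C^r$ \emph{regular} if it satisfies the conclusion of that theorem.

\subsection*{Gap patterns and Oseledets decompositions}
Following \cite{DK1}, a cocycle has the \emph{gap pattern} $\tau=(\tau_1<\dots<\tau_k)$ if $L_{\tau_i}>L_{\tau_i+1}$ for every $i$. Grouping the Oseledets spaces between these gaps gives its \emph{Oseledets $\tau$-decomposition}.

\begin{corollary}\label{osel}
Let $T$ be an ergodic automorphism and let $A$ be regular. The set of $B\in C^s$ for which $A+B$ is $\GL(m,\R)$-valued and has the gap pattern $\tau$ is open. On this set, the Oseledets $\tau$-decomposition of $A+B$ depends continuously on $B$, for the topology of convergence in measure.
\end{corollary}

\begin{proof}
Openness follows from the continuity of the exponents. The passage from exponents to subspaces is known \cite{BV,BP}, and we recall the argument. Let $A_p\to A_\infty$ in the set under consideration. The spaces of the decomposition are transversal intersections of fast and slow spaces. Using inverses and exterior powers, it is therefore enough to treat the top Oseledets line $E_p(x)$, assuming that $L_1>L_2$.

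Lift $\mu$ to the graph of $E_p$ in $X\times\mathbb P(\R^m)$, and let $\hat\mu$ be a weak limit point of these lifts. They all project to $\mu$. So, by Lusin's theorem, the convergence extends to bounded test functions that are measurable in $x$ and continuous on the fiber. It follows that $\hat\mu$ is invariant under the projective action of $A_\infty$, and that $\int\log\norm{A_\infty(x)e}\,d\hat\mu=\lim L_1(A_p)=L_1(A_\infty)$, where $e$ is a unit vector.

The forward Birkhoff averages of this integrand are at most $L_1(A_\infty)$. Hence both the forward and the backward averages equal $L_1(A_\infty)$ almost everywhere. By Oseledets' theorem, $\hat\mu$ lives on the graph of $E_\infty$. Testing against $\dist(e,E_\infty(x))$ shows that $E_p\to E_\infty$ in measure.
\end{proof}

\subsection*{Every Lyapunov spectrum can be made stable}

\begin{corollary}\label{approx}
For every $A\in C^r(X,\GL(m,\R))$ there are regular cocycles $A_p\to A$ in $C^r$ such that $L_i(A_p)\to L_i(A)$ for all $i$.
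\end{corollary}

\begin{proof}
The proof of Theorem~\ref{main1} applies to $t\xi$ for every $t\ne0$. By Fubini's theorem we may fix a realization $\xi$ such that $A+t\xi$ is regular for almost every small $t$. The function
$$g(z)=\sum_{k=1}^m(L_1+\dots+L_k)(A+z\xi)$$
is subharmonic and bounded near $0\in\C$, so its Riesz measure has no atom at $0$. We also have
$$\frac12\int_{-1}^1\log\abs{1-\zeta t}\,dt\ge-C\min\{1,\abs\zeta\}\qquad(\zeta\in\C).$$
The Riesz decomposition then gives $\liminf_{\delta\to0}\frac1{2\delta}\int_{-\delta}^\delta g(t)\,dt\ge g(0)$. So there are $t_p\to0$ with $A+t_p\xi$ regular and $\liminf g(t_p)\ge g(0)$. Each of the $m$ summands of $g$ is upper semicontinuous, so each of them converges along $t_p$ to its value at $0$.
\end{proof}

For example, let $T$ be an ergodic, volume preserving homeomorphism and let $r$ be an integer. Avila \cite{Av} proved that the cocycles with a positive exponent are dense in $C^r(X,\SL(2,\R))$. Together with Corollary~\ref{approx}, this shows that for every $s>r$, a $C^r$ dense set of two dimensional cocycles of positive determinant have $L_1>L_2$ and retain this gap under all $C^s$ small perturbations.

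\subsection*{Band lattice Schr\"odinger cocycles}
Apart from the finiteness of the exponents, Theorems~\ref{main1} and~\ref{main2} were proved for an arbitrary polynomial map $\Phi$. They therefore also hold inside any class of invertible cocycles that is parametrized by polynomials. One such class is given by
$$\Phi(S)=\wedge_k\begin{pmatrix}S&-I\\ I&0\end{pmatrix},$$
where $S$ ranges over the symmetric matrices of a fixed size. Taking $S=EI-V(x)$, we obtain the transfer matrices of a Schr\"odinger operator on a band lattice. For a prevalent $C^r$ potential $V$, all their exponents are thus locally H\"older on the whole energy axis, jointly with $C^s$ perturbations of $V$. No largeness of the coupling is needed.

\section{Final remarks}

Our results concern typical cocycles of class $C^r$ or $C^\infty$. They do not contain the theorems of \cite{DK1}, which hold for all analytic cocycles over Diophantine translations. The degree count in Lemma~\ref{onevar} uses functions with small support, and we do not know an analytic counterpart of Theorem~\ref{main2}.

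Proposition~\ref{sharp} shows that, for a volume, the condition $s>r$ cannot be relaxed to $s\ge r$. We do not know the best H\"older exponents, nor whether $\alpha s>\beta r$ can be weakened to $s>r$ when $\alpha<\beta$.

Finally, we perturbed the fiber action independently of the base dynamics. For the derivative cocycle of a diffeomorphism the two are coupled, and Lemma~\ref{onevar} does not apply as it stands.

\end{document}
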